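\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ms}{\mathsf}
\newcommand{\mc}{\mathcal}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Emp}{\mathsf{Emp}_N}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\ext}{\mathrm{ext}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Large deviations for point charges and fermions in a tube]{Large deviations in the quantum quasi-1D jellium:\\ point charges, Fermi statistics and uniqueness}
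\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Wigner's jellium in a tube at positive temperature. Hirsch, Jansen and Jung proved a process-level large deviation principle for this system when the charges are smeared and obey Maxwell--Boltzmann statistics. We remove both restrictions. For point charges with Maxwell--Boltzmann, Bose--Einstein or Fermi--Dirac statistics, the empirical field satisfies a large deviation principle at every temperature. The rate function is convex and vanishes at exactly one process, which breaks the translation symmetry along the tube. For fermions the Feynman--Kac weights are signed. We control the cancellations with a quasi-compact transfer operator and an analytic continuation in imaginary time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Wigner's jellium \cite{Wig34}, electrons repel each other by the Coulomb force and move through a uniform background of opposite charge. Wigner expected them to arrange themselves periodically when the repulsion dominates. This paper concerns the quantum jellium in a tube, that is, in a domain with one unbounded direction and a compact cross-section.

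For classical particles on a line, periodicity was established in \cite{Kun74,BL75,AM80,AGL01}. Aizenman, Jansen and Jung \cite{AJJ10} extended it to tubes. For quantum particles on a line it was proved at low density by Brascamp and Lieb \cite{BL75}, and at all densities by Jansen and Jung \cite{JJ14}. On a line, fermions are described by a positive measure on non-colliding Brownian bridges. In a tube the particles can pass each other, and this description is lost.

Process-level large deviations for classical Coulomb gases are due to Lebl\'e and Serfaty \cite{LS17}. Hirsch, Jansen and Jung \cite{HJJ22} carried their screening method over to the Brownian bridges of the quantum jellium in a tube. Their large deviation principle (LDP) is the closest earlier result. It has two restrictions, both discussed in their paper. Each charge is smeared over a sphere of fixed radius $\eta>0$, because the method of \cite{LS17} for separating close particles does not apply to paths. Also, Fermi--Dirac statistics is replaced by Maxwell--Boltzmann statistics, which is accurate only at low density. They mention uniqueness of the minimizer of the rate function as a further problem.

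We settle these three points. The LDP holds for point charges and for all three statistics, at every temperature and in every transverse dimension. Its rate function has a unique zero, and this zero is a Wigner crystal.

The Fermi case is the hardest. The partition function is then exponentially smaller than the integral of the absolute value of its Feynman--Kac weights. A modification of the system near a single cross-section could therefore, a priori, change it by an exponential factor. Earlier quantum LDPs treat ideal gases \cite{LLS00}, dilute gases \cite{GLM02}, and spin systems at high temperature or in one dimension \cite{Oga10,OR11}. For spin chains the difficulty just described is resolved by Araki's analysis of the dynamics at complex times \cite{Ara69}, which Scandi and Alhambra \cite{SA26} recently extended to exponentially decaying interactions. That analysis needs bounded interactions. It does not apply to particles in the continuum with a singular potential, and we use a different argument.

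Section \ref{sec:model} defines the model and states the results. Section \ref{sec:top} derives the LDP from three propositions, which are proved in Sections \ref{sec:transfer}, \ref{sec:defects} and \ref{sec:unique}. Section \ref{sec:unique} also treats crystallization, and Section \ref{sec:smear} identifies the rate function for point charges.

\section{Model definition and main results}\label{sec:model}

Let $k\ge1$, $D:=\R^k/\Z^k$ and $S:=\R\times D$, with points $z=(x,y)$ and origin $o$. The background has unit density on $\La_N:=[0,N]\times D$. The Green's function of $-\Delta$ on $S$ is
\begin{equation}\label{green}
g(z-z')=-\tfrac12|x-x'|+g_1(z-z'),\qquad g_1(z-z')=\sum_{n\ge1}\frac{e^{-\kappa_n|x-x'|}}{2\kappa_n}\varphi_n(y)\varphi_n(y').
\end{equation}
Here the $\varphi_n$ are real orthonormal nonconstant eigenfunctions, $-\Delta_D\varphi_n=\kappa_n^2\varphi_n$, and $\kappa_n\ge2\pi$.

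\subsection{Point charges and smeared charges}
For $0<\eta<1/4$, let $\delta_z^\eta$ be the uniform probability measure on the sphere of radius $\eta$ around $z$. Let $\delta_z^0:=\delta_z$. Put $g^\eta:=g*\delta_o^\eta$ and $g^{\eta,\eta}:=g^\eta*\delta^\eta_o$. The potential energy of $N$ particles is
\[
\mc H_N^\eta(z_1,\dots,z_N):=\sum_{i<j}g^{\eta,\eta}(z_i-z_j)-\sum_i\int_{\La_N}g^\eta(z-z_i)\,\dd z+\frac12\iint_{\La_N^2}g(z-z')\,\dd z\,\dd z'.
\]
The true jellium is the case $\eta=0$. The function $\mc H_N^\eta$ is locally integrable and bounded below, so $H_N:=-\frac12\sum_i\Delta_{z_i}+\mc H_N^\eta$ is defined as a form sum.

\subsection{Statistics and boundary conditions}
For a permutation $\gamma$ of $N$ labels, set
\[
\epsilon(\gamma):=\one\{\gamma=\mathrm{id}\}\quad\text{(MB)},\qquad \epsilon(\gamma):=1\quad\text{(BE)},\qquad \epsilon(\gamma):=\operatorname{sgn}\gamma\quad\text{(FD)}.
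\]
These are the Maxwell--Boltzmann, Bose--Einstein and Fermi--Dirac cases. Let $\ms S:=\frac1{N!}\sum_\gamma\epsilon(\gamma)\gamma$, acting on wave functions. We allow three boundary conditions.
\begin{itemize}
\item \emph{Free:} $H_N$ acts on $L^2(S^N)$, and $\chi:=1$.
\item \emph{Confined:} $H_N$ acts on $L^2(S^N)$, and $\chi$ is the indicator of $\La_N^N$.
\item \emph{Dirichlet:} the particles are kept in $(\eta,N-\eta)\times D$ by hard walls, and $\chi:=1$.
\end{itemize}
At inverse temperature $\beta$, a bounded symmetric function $G$ of the positions has expectation
\begin{equation}\label{gibbs}
\langle G\rangle_N:=\frac{\Tr[\ms S\chi Ge^{-\beta H_N}]}{Z_N},\qquad Z_N:=\Tr[\ms S\chi e^{-\beta H_N}].
\end{equation}

\subsection{Configuration space and Gibbs measure}
Let $\mathbb W_{z,z'}$ be the unnormalized Brownian bridge measure on paths $b:[0,\beta]\to S$ from $z$ to $z'$. On sets $\omega$ of $N$ paths define
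\[
\Q_N:=\frac1{N!}\sum_\gamma\epsilon(\gamma)\int_{S^N}\bigotimes_{i\le N}\mathbb W_{z_i,z_{\gamma(i)}}\,\dd z_1\cdots\dd z_N .
\]
Write $\omega(t):=\{b(t):b\in\omega\}$. Let $\chi(\omega)$ be $1$ in the free case, $\chi(\omega(0))$ in the confined case, and the indicator that no path touches a wall or lies outside the walls in the Dirichlet case. Set
\[
Z_N(F):=\int\exp\Big(F(\omega)-\int_0^\beta\mc H_N^\eta(\omega(t))\,\dd t\Big)\chi(\omega)\,\Q_N(\dd\omega).
\]
By the Feynman--Kac formula \cite{Gin71,Sim79}, $Z_N(F)=\Tr[\ms S\chi e^Fe^{-\beta H_N}]$ whenever $F$ is a bounded function of $\omega(0)$.

In the cases (MB) and (BE), the relation $\langle e^F\rangle_N=Z_N(F)/Z_N$ defines a probability measure $\mu_{N,\beta}$ on path configurations. We then let $\Conf$ be the space of configurations of paths with locally finite starting points, where in the case (MB) all paths satisfy $b(0)=b(\beta)$. In the case (FD) the path measure is signed, but \eqref{gibbs} still defines a probability measure $\mu_{N,\beta}$ for the positions. We then let $\Conf$ be the space of locally finite point configurations in $S$. In each case $\Conf$ carries the $\sigma$-algebra generated by the counting variables.

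\subsection{Empirical field and topology}
Let $\theta_a$ be the shift by $-a$ in the $x$-direction, and let $\mc P$ be the set of probability measures on $\Conf$. The empirical field is
\[
\Emp(\omega):=\frac1N\sum_{j=0}^{N-1}\delta_{\theta_j\omega}\in\mc P.
\]
Let $\mc L_b$ be the space of bounded measurable functions that depend only on the particles starting in some bounded set. As in \cite{GZ93,HJJ22}, we give $\mc P$ the topology $\tau_{\mc L_b}$ generated by the maps $P\mapsto\E_P[f]$, $f\in\mc L_b$. Its $\sigma$-algebra is generated by the same maps for all bounded measurable $f$.

\subsection{Main result: large deviation principle}

\begin{theorem}[LDP with a unique minimizer]\label{thm:main}
Let $k\ge1$, $\beta>0$ and $0\le\eta<1/4$. Fix any of the three statistics and any of the three boundary conditions.
\begin{enumerate}
\item[(a)] The limits $\lim_NN^{-1}\log Z_N$ and
\[
\ms p(f):=\lim_{N\to\infty}\frac1N\log\Big\langle\exp\sum_{j=0}^{N-1}f\circ\theta_j\Big\rangle_N,\qquad f\in\mc L_b,
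\]
exist and do not depend on the boundary condition.
\item[(b)] The function $\mc I(P):=\sup_{f\in\mc L_b}\{\E_P[f]-\ms p(f)\}$ is convex, has compact sublevel sets, and is finite only if $P$ is $\theta_1$-invariant. For every measurable $A\subseteq\mc P$,
\[
-\inf_{A^\circ}\mc I\le\liminf_{N\to\infty}\frac1N\log\mu_{N,\beta}(\Emp\in A)\le\limsup_{N\to\infty}\frac1N\log\mu_{N,\beta}(\Emp\in A)\le-\inf_{\overline A}\mc I .
\]
\item[(c)] There is exactly one $P_\beta\in\mc P$ with $\mc I(P_\beta)=0$.
\end{enumerate}
\end{theorem}

In particular, every spatial average of a bounded local function of the positions concentrates exponentially around a single value in the quantum state \eqref{gibbs}.

We now compare with \cite{HJJ22}, writing $\mc I^\eta$ to show the dependence on $\eta$. Theorem 2.6 of that paper concerns the case (MB) with confined boundary condition and $\eta>0$. It states the bounds in (b) with the good rate function $\ms{ent}+\beta\mathbb W^\eta_\beta-\inf(\ms{ent}+\beta\mathbb W^\eta_\beta)$. Here $\ms{ent}$ is the specific entropy relative to the Poisson process of bridges, and $\mathbb W^\eta_\beta$ is the specific energy of \cite[Definition 2.4]{HJJ22}. Rate functions are unique, so this function equals $\mc I^\eta$.

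The next result gives the corresponding formula for point charges. For $0<\sigma<1/4$ define
\[
\ms v^\sigma(\omega):=\frac12\sum_{b\ne b'\in\omega}\int_0^\beta\one\{b(t)\in[0,1)\times D\}\,(g-g^{\sigma,\sigma})(b(t)-b'(t))\,\dd t.
\]
By Newton's theorem the kernel $g-g^{\sigma,\sigma}$ is nonnegative and has range $2\sigma$.

\begin{theorem}[Removal of the smearing]\label{thm:smear}
In the cases (MB) and (BE), for every $\sigma\in(0,1/4)$ there is a constant $c$ such that $\mc I^0(P)=\mc I^\sigma(P)+\E_P[\ms v^\sigma]+c$ for all $P\in\mc P$.
\end{theorem}

In the case (MB), the rate function for point charges is therefore $\ms{ent}(P)+\beta\mathbb W_\beta^\sigma(P)+\E_P[\ms v^\sigma]$ minus its minimum. This reformulation is the only place where we use the theorem of \cite{HJJ22}.

\begin{theorem}[Wigner crystallization]\label{thm:crystal}
In the setting of Theorem \ref{thm:main}, the measure $P_\beta$ is ergodic under $\theta_1$. For $a\notin\Z$, the laws of the particle positions under $P_\beta$ and under $P_\beta\circ\theta_a^{-1}$ are mutually singular.
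\end{theorem}

This extends the symmetry breaking of \cite{AJJ10} to quantum particles, and that of \cite{JJ14} to tubes.

\begin{remark}[Scope]
As in \cite{HJJ22,JJ14}, the particles are spinless. For fermions the theorem concerns the positions only, since there is no probability law for the paths. In that case we obtain $\mc I$ as a Legendre transform and do not split it into energy and entropy.
\end{remark}

\subsection{Summary of contributions}
The proof does not use screening. Its main steps, and the older ideas behind them, are as follows.
\begin{itemize}
\item We build a transfer operator for paths with exchange (Section \ref{sec:transfer}). Transfer operators for the jellium on a line appear in \cite{Kun74,JJ14}. The Gaussian representation of the interaction goes back to \cite{Kac59,EL62}, and the smearing inside the proof to Onsager \cite{Ons39}. The new point is a bound on the essential spectral radius in terms of the spectral radius of the \emph{signed} operator.
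\item We show that the physical partition function grows at the rate of this spectral radius (Section \ref{sec:defects}). Local perturbations spread over the time interval $[0,\beta]$ detect every dominant eigenvector. By analyticity they still do so when squeezed into a short time interval, and there their effect is small. The use of analyticity resembles the Reeh--Schlieder theorem \cite{RS61}. The short-time bound uses the weighted semigroup estimate of Davies \cite{Dav89}.
\item Uniqueness comes from a bounded relative entropy across a cut, in the spirit of \cite{Ara75}. Crystallization then follows by the bounded-fluctuation argument of \cite{AGL01,AJJ10}.
\end{itemize}

\section{Top-level proof of the main result}\label{sec:top}

Call $C_j:=[j,j+1)\times D$ the $j$-th \emph{cell}. A function has \emph{range} $L$ if it depends only on the particles starting in $C_{-L}\cup\dots\cup C_L$. Given $f_1,\dots,f_p\in\mc L_b$ and integers $0=N_0\le\dots\le N_p=N$, we consider the tilt
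\begin{equation}\label{tilt}
F:=\sum_{i=1}^p\ \sum_{N_{i-1}\le j<N_i}f_i\circ\theta_j .
\end{equation}
In limits we always assume that $(N_i-N_{i-1})/N\to\alpha_i>0$. Constants $c,C$ may change from line to line and never depend on $N$.

\begin{proposition}[Transfer operator]\label{prop:transfer}
Fix $L\ge1$. There are a Hilbert space $X$, constants $c_*,\zeta>0$, and bounded operators $T_f$ on $X$ indexed by the $f\in\mc L_b$ of range $L$, none depending on the boundary condition, with the following properties.
\begin{enumerate}
\item[(i)] For each boundary condition there are $u_\pm\in X$ such that
\[
\hat Z_N(F):=c_*\zeta^NZ_N(F)=\big(u_-,T_{f_1}^{N_1-N_0}\cdots T_{f_p}^{N_p-N_{p-1}}u_+\big).
\]
\item[(ii)] The spectral radius $\lambda(f)$ of $T_f$ is positive, and the essential spectral radius is at most $e^{-2\pi}\lambda(f)$.
\item[(iii)] If $f^{(j)}\to f$ boundedly and pointwise, then $\limsup_j\lambda(f^{(j)})\le\lambda(f)$. In the case (FD), convergence almost everywhere for the Poisson process suffices.
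\end{enumerate}
\end{proposition}

In the cases (MB) and (BE) we call every $f\in\mc L_b$ \emph{regular}. In the case (FD) we call $f$ regular if it is a bounded Lipschitz function of finitely many sums $\sum_{z\in\omega}\psi(z)$, with each $\psi$ Lipschitz and compactly supported.

\begin{proposition}[The spectral radius is attained]\label{prop:attained}
If $f_1,\dots,f_p$ are regular and have range $L$, then $N^{-1}\log\hat Z_N(F)\to\sum_i\alpha_i\log\lambda(f_i)$.
\end{proposition}

\begin{proposition}[No phase coexistence]\label{prop:diff}
For every $f\in\mc L_b$, the function $t\mapsto\ms p(tf)$ is differentiable at $t=0$.
\end{proposition}

We first show how these propositions give Theorem \ref{thm:main}.

\subsection{Existence of the pressure}

\begin{lemma}[Pressure for piecewise constant tilts]\label{lem:pressure}
Theorem \ref{thm:main}(a) holds, and for all $f_1,\dots,f_p\in\mc L_b$ we have $N^{-1}\log\langle e^F\rangle_N\to\sum_i\alpha_i\ms p(f_i)$. Moreover, $\ms p(h_j)\to0$ whenever functions $h_j\ge0$ of a common range tend to $0$ as in Proposition \ref{prop:transfer}(iii).
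\end{lemma}

\begin{proof}
For regular functions, the limits are given by Proposition \ref{prop:attained}. For general $f$, define $\bar{\ms p}(f)$ like $\ms p(f)$ but with a $\limsup$. By Proposition \ref{prop:transfer}(i), $\bar{\ms p}(f)\le\log\lambda(f)-\log\lambda(0)$. Hence $\bar{\ms p}(h_j)\to0$ by Proposition \ref{prop:transfer}(iii).

It remains to treat non-regular functions in the case (FD). Each $f_i$ is a bounded, Poisson-almost everywhere limit of regular functions $f_i'$ of a common range. Let $F'$ be the corresponding tilt and $h:=\sum_i|f_i-f_i'|$. H\"older's inequality with exponents $K/(K-1)$ and $K$ gives
\[
\limsup_{N\to\infty}\frac1N\big|\log\langle e^F\rangle_N-\log\langle e^{F'}\rangle_N\big|\le\frac{C+\bar{\ms p}(Kh)}K .
\]
Let $f_i'\to f_i$ and then $K\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} -- LDP upper bound}
Let $\mc K$ be the set of linear functionals $\ell$ on $\mc L_b$ with $|\ell(f)|\le\|f\|_\infty$. It is compact for pointwise convergence and induces the topology $\tau_{\mc L_b}$ on $\mc P\subseteq\mc K$. Extend $\mc I$ to $\mc K$ by the same formula. It is convex and lower semicontinuous.

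Suppose that $\mc I(\ell)<\infty$, so that $t\ell(f)\le\mc I(\ell)+\ms p(tf)$ for all $t$ and $f$. Since $\ms p(f)\le\sup f$, the functional $\ell$ is positive and normalized. Since $\ms p(t(f-f\circ\theta_1))=0$, it is $\theta_1$-invariant. If $h_j\downarrow0$ have a common range, then Lemma \ref{lem:pressure} gives $\limsup_j\ell(h_j)\le\mc I(\ell)/t$ for every $t>0$. So $\ell$ is countably additive in each bounded region, and $\ell\in\mc P$ by Kolmogorov's extension theorem. Thus the sublevel sets of $\mc I$ are compact subsets of $\mc P$.

Now let $c<\inf_{\overline A}\mc I$. Every $\ell$ in the closure of $A$ in $\mc K$ has $\mc I(\ell)>c$. By compactness, $A$ is covered by finitely many sets $\{\ell:\ell(f)-\ms p(f)>c\}$. By Markov's inequality, $\Emp$ lies in such a set with probability at most $e^{-cN+o(N)}$. \qed

\subsection{Proof of Theorem \ref{thm:main} -- LDP lower bound}
Fix $\mathbf f\in\mc L_b^d$ and put $\ms q(t):=\ms p(t\cdot\mathbf f)$ for $t\in\R^d$. Define
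\[
J(x):=-\lim_{\varepsilon\downarrow0}\liminf_{N\to\infty}\frac1N\log\mu_{N,\beta}\big(|\E_{\Emp}[\mathbf f]-x|<\varepsilon\big).
\]
This function is lower semicontinuous. Let $\ms q^*$ be the Legendre transform of $\ms q$. Since $\ms q^*(\E_P[\mathbf f])\le\mc I(P)$, and cylinder sets form a base of the topology, it suffices to prove $J\le\ms q^*$.

Let $\ms q$ be differentiable at $t_1,\dots,t_p$, with gradients $x_1,\dots,x_p$. Consider the $p$ partial sums $N^{-1}\sum_{N_{i-1}\le j<N_i}\mathbf f\circ\theta_j$. By Lemma \ref{lem:pressure}, their limiting cumulant generating function is $(t_i')_i\mapsto\sum_i\alpha_i\ms q(t_i')$, which is differentiable at $(t_i)_i$. Hence, under the measure tilted by \eqref{tilt} with $f_i=t_i\cdot\mathbf f$, the partial sums converge in probability to $\alpha_ix_i$. Undoing the tilt gives
\[
J\Big(\sum_i\alpha_ix_i\Big)\le\sum_i\alpha_i\big(t_i\cdot x_i-\ms q(t_i)\big).
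\]
So $J$ lies below the largest closed convex function whose value at $\nabla\ms q(t)$ is at most $t\cdot\nabla\ms q(t)-\ms q(t)$, for every point $t$ of differentiability. The conjugate of that function is the supremum of the tangent planes of $\ms q$ at those points. They are dense, so the supremum is $\ms q$. Thus $J\le\ms q^*$. \qed

\subsection{Proof of Theorem \ref{thm:main} -- uniqueness}
The upper bound for $A=\mc P$ and compactness show that $\mc I$ has a zero. If $\mc I(P)=0$, then $t\E_P[f]\le\ms p(tf)$ for all $t$. By Proposition \ref{prop:diff}, $\E_P[f]$ is the derivative of $\ms p(tf)$ at $0$. This determines $P$. \qed

\section{The transfer operator}\label{sec:transfer}

In this section we prove Proposition \ref{prop:transfer}.

\subsection{Energy in terms of the electric field}
If $\eta>0$, put $\sigma:=\eta$ and $v:=\bar v:=\ms v:=0$. If $\eta=0$, fix any $\sigma\in(0,1/4)$ and put $v:=g-g^{\sigma,\sigma}$, $\bar v:=g-g^\sigma$ and $\ms v:=\ms v^\sigma$. The functions $v$ and $\bar v$ are nonnegative, integrable, and vanish at distances above $2\sigma$. Let
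\[
\rho:=\sum_i\delta^\sigma_{z_i},\qquad E(x):=(\rho-\one_{\La_N})\big((-\infty,x)\times D\big).
\]
Up to the self-energy $\frac N2g^{\sigma,\sigma}(o)$, the function $\mc H_N^\sigma$ is the Coulomb energy of $\rho-\one_{\La_N}$. By neutrality, the first term of \eqref{green} contributes $\frac12\int E^2$ to it. The background does not interact through $g_1$. Hence $\mc H_N^\eta$ differs by a constant multiple of $N$ from
\begin{equation}\label{energy}
U_N:=\frac12\int_\R E^2\,\dd x+\frac12\iint g_1\,\dd\rho\,\dd\rho+\sum_{i<j}v(z_i-z_j)+\sum_i\int_{S\setminus\La_N}\bar v(z_i-z)\,\dd z .
\end{equation}
All four terms are nonnegative. From now on we use $U_N$ in place of $\mc H_N^\eta$. This only changes the constant $\zeta$.

We represent the second term by a Gaussian field. Let $(e_\alpha)_{\alpha\ge1}$ list the products of the $\varphi_n$ with a real orthonormal basis of $L^2[0,\beta]$, and let $\kappa_\alpha$ be the corresponding $\kappa_n$. Let $\phi_\alpha$ be independent centered Ornstein--Uhlenbeck processes on $\R$ with covariance $e^{-\kappa_\alpha|x-x'|}/(2\kappa_\alpha)$. Suppose that $\nu=(\nu_t)_{t\le\beta}$ are signed measures with $\|\nu\|^2:=\int_0^\beta\iint g_1\,\dd\nu_t\,\dd\nu_t\,\dd t<\infty$. Then
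\[
\phi(\nu):=\sum_\alpha\int_0^\beta\!\!\int\phi_\alpha(x)e_\alpha(y,t)\,\nu_t(\dd z)\,\dd t
\]
converges almost surely, and $\E[e^{\ii\phi(\nu)}]=e^{-\|\nu\|^2/2}$. This applies to the charge $\rho=(\rho_t)$ of finitely many paths, and to its restriction to a cell.

The sequences $\Phi_j:=(\phi_\alpha(j))_\alpha$, $j\in\Z$, form a stationary Markov chain. All correlations between $\Phi_0$ and $\Phi_n$ are at most $e^{-2\pi n}<1/2$. We use three standard consequences, valid for $n\ge1$ and for any subset of the modes; see \cite{Nel73} and \cite[Chapter I]{Sim74}.
\begin{enumerate}
\item[(G1)] On centered $L^2$ functions, the $n$-step transition operator has norm at most $e^{-2\pi n}$.
\item[(G2)] (Hypercontractivity.) $\E|G(\Phi_0)G'(\Phi_n)|\le\|G\|_{3/2}\|G'\|_{3/2}$.
\item[(G3)] (Positivity improving.) $\P(\Phi_0\in A,\Phi_n\in A')>0$ if $A$ and $A'$ have positive measure.
\end{enumerate}

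\subsection{Encoding paths by cell records}
Call a finite set of paths \emph{complete} if every starting point is the end point of exactly one path, its \emph{predecessor}. In the case (MB) we also require that each path ends at its own starting point. The measure $\Q_N$ lives on complete configurations. Almost surely the starting points have distinct $x$-coordinates. Since $1+k\ge2$, almost surely no two paths are at the same place at the same time.

Identify $C_j$ with a unit cube in $\R^{1+k}$, and lift each path to $\R^{1+k}$. A lifted path is a straight line plus a bridge $B$ from $0$ to $0$.

\begin{definition}[Records]
The \emph{record} $\ms r_j$ of the cell $j$ is empty if no path starts in $C_j$. Otherwise it consists of the following data, taken relative to $j$.
\begin{itemize}
\item The list of starting points in $C_j$, ordered by the initial $x$-coordinates of their predecessors.
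\item For each point, the offset $d^-\in\Z$ of the cell where its predecessor starts. Also, for the lifted path leaving the point, the bridge $B$ and the offset $d^+\in\Z^{1+k}$ of the unit cube where it ends.
\item The \emph{span} $I_j$. This is the set of integers within distance $L$ of the index of some cell visited by a path that starts or ends in $C_j$.
\end{itemize}
\end{definition}

The paths from $C_i$ to $C_j$ can be decoded from $\ms r_i$ and $\ms r_j$ alone. Sort the points of $\ms r_i$ that announce a path to $C_j$ by their $x$-coordinate. Then match them, in this order, with the points in the list of $\ms r_j$ that announce a path from $C_i$.

Now allow arbitrary data of this form, where $I_j$ is any finite integer interval containing $[j-L,j+L]$. A nonempty record $\ms r_i$ is \emph{alive at $j$} if $j\in I_i$. The cell $j$ is \emph{consistent} if $\ms r_j$ is empty or if all of the following hold.
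\begin{itemize}
\item The offsets $d^-$ are nondecreasing along the list.
\item Each record that $\ms r_j$ names as a source or a target is alive at $j$, and announces the same number of paths to or from $C_j$, respectively, as $\ms r_j$ does.
\item $I_j$ is the span of the decoded paths. In the case (MB), these paths end where they start.
\end{itemize}
Up to null sets, complete configurations correspond bijectively to finitely supported sequences of records that are consistent in every cell. Any path that visits a cell within distance $L$ of $j$ can be decoded from the records alive at $j$.

We next choose a reference law. Let $\mathbb B$ be the law of the standard bridge, and let $c_0>0$ be so small that $e^{c_0\|B\|_\infty^2}$ is $\mathbb B$-integrable. For one point with its data, use the finite measure
\[
\ms m:=\varepsilon\,e^{-|d^-|-|d^+|+c_0\|B\|_\infty^2}\,\dd z\,\mathbb B(\dd B),
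\]
with counting measure on $d^\pm$. For records, use $\delta_\emptyset+\sum_{n\ge1}\sum_Ie^{-|I|}\ms m^{\otimes n}\otimes\delta_I$. Denote its total mass by $1/p_0$, and fix $\varepsilon$ so small that $1/p_0<e^{\beta/4}$.

The order of a list selects one of the $n!$ labellings of the $n$ points in a cell. So on consistent sequences with $N$ points, $\zeta^N|\Q_N|$ has density $\prod_bA(b)\prod_{\ms r_j\ne\emptyset}e^{|I_j|}$ with respect to the product of the record measures. Here
\[
A(b):=\zeta\varepsilon^{-1}(2\pi\beta)^{-(1+k)/2}\,e^{-|b(\beta)-b(0)|^2/(2\beta)}\,e^{|d^+|+|d_1^+|-c_0\|B\|_\infty^2}\le C\zeta e^{-c\diam(b)^2},
\]
computed for the lifted path. We have $|I_j|\le2\max\diam(b)+2L+3$, with the maximum over the paths that start or end in $C_j$. Therefore we can fix $c_1>0$, and then $\zeta\in(0,1)$, so small that
\[
A_j:=e^{|I_j|+c_1|I_j|^2}\prod_{b(0)\in C_j}A(b)^{1/2}\prod_{b(\beta)\in C_j}A(b)^{1/2}\le1
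\]
for every nonempty consistent cell. Put $A_j:=1$ for empty cells. The density then equals
\begin{equation}\label{density}
\prod_j\Big(A_j\prod_{\ms r_i\text{ alive at }j}e^{-c_1|I_i|}\Big).
\end{equation}

The sign is local as well. In the case (FD), $\operatorname{sgn}\gamma$ is the parity of the number of pairs of paths whose $x$-order is reversed between the times $0$ and $\beta$. Let $\epsilon_j=\pm1$ be the parity of the number of such pairs whose $x$-coordinates first meet in $[j,j+1)$. In the other two cases let $\epsilon_j:=1$.

\subsection{Construction of the operator}
Under $\P$, let the records be independent with the normalized reference law, and independent of $\phi$. Let $\xi_j$ be the family of records alive at both $j-1$ and $j$, with positions taken relative to $j$. Spans have exponential tails, so $\xi_j$ is finite and $c_*:=\P(\xi_0=\emptyset)>0$.

The process $(\xi_j)$ is a stationary Markov chain. To see this, fix $i$ and consider the contribution of $\ms r_i$. If it is present in $\xi_j$, it is known at all times. If it is absent, it is absent at all earlier times when $j\le i$, and at all later times when $j>i$. These contributions are independent for different $i$. Note also that every record alive at $j$ belongs to $\xi_j$ or $\xi_{j+1}$, and that $\P(\xi_1=\emptyset\mid\xi_0=\emptyset)=p_0$.

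Let $\ms C_n$ be the event that $\xi_{-n}=\xi_n=\emptyset$ and that the cells $-n,\dots,n-1$ are consistent. A state $\xi$ is \emph{realizable} if $\P(\ms C_n\mid\xi_0=\xi)>0$ for some $n$. In a complete configuration, almost surely all states are realizable. Conversely, by the Markov property, almost every stretch of consistent cells with realizable states at both ends can be continued to a complete configuration with positive conditional probability. So almost sure properties of complete configurations hold on such stretches too.

The full state at $j$ is $Y_j:=(\xi_j,q_j,\Phi_j)$. The integer $q_j$ stands for the net charge to the left of $j$ at time $0$. We integrate $q_0$ against counting measure and include this sum in $\E$. Across a \emph{bulk} cell whose record has $n$ points, we set $q_{j+1}:=q_j+n-1$. The field in this cell at time $t$ is
\[
E_t(x):=q_j-(x-j)+\sum_b\Big(\delta^\sigma_{b(t)}\big((-\infty,x)\times D\big)-\one\big\{b(0)\in(-\infty,j)\times D\big\}\Big).
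\]
Let $\one_j$ be the indicator that the cell $j$ is consistent and that $\xi_j$ and $\xi_{j+1}$ are realizable. The weight of the cell is
\begin{multline}\label{weight}
w_j:=p_0^{-1}\,\one_j\,\epsilon_j\,A_j\prod_{\ms r_i\text{ alive at }j}e^{-c_1|I_i|}\\
\times\exp\Big(-\frac12\int_0^\beta\!\!\int_j^{j+1}E_t(x)^2\,\dd x\,\dd t+\ii\phi(\rho\one_{C_j})-\ms v\circ\theta_j+f\circ\theta_j\Big).
\end{multline}
Everything here is evaluated on the paths decoded from the records alive at $j$. Thus $w_j$ depends only on $\xi_j$, $\xi_{j+1}$, $q_j$ and the field $\phi$ on $[j,j+1]$.

Cells outside $\La_N$ are called \emph{exterior}. For them we set $q_{j+1}:=q_j+n$, and we omit $f$ and the term $-(x-j)$. We also multiply \eqref{weight} by $\exp(-\sum_b\int_0^\beta\int_{C_j}\bar v(b(t)-z)\,\dd z\,\dd t)$. Finally we include the boundary condition. In the confined case no path may start in $C_j$. In the Dirichlet case every path must stay at distance more than $\eta$ from $C_j$.

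Let $X$ be the complex $L^2$ space of the law of $Y_0$. For a bounded weight $W$ on the cells $0,\dots,n-1$, define
\[
T[W]u:=\E[W\,u(Y_n)\mid Y_0].
\]
All $Y_j$ have the same law, so $\|T[W]\|\le\|W\|_\infty$. Let $T_f:=T[w_0]$ for a bulk cell and $T_\ext:=T[w_0]$ for an exterior cell. By the Markov property, $T[w_0\cdots w_{n-1}]$ is the product of the one-cell operators.

\begin{proof}[Proof of Proposition \ref{prop:transfer}(i)]
Let $u_0:=\one\{\xi=\emptyset,q=0\}$, and consider
\[
\big(u_0,\,T_\ext^m\,T_{f_1}^{N_1-N_0}\cdots T_{f_p}^{N_p-N_{p-1}}\,T_\ext^m\,u_0\big).
\]
The conditions $q_{-m}=q_{N+m}=0$ force exactly $N$ points. The records outside $[-m,N+m)$ integrate to $c_*$. By \eqref{energy} and \eqref{density}, after integrating over $\phi$, the expression equals $c_*\zeta^N$ times the contribution to $Z_N(F)$ of the configurations whose spans lie in $[-m,N+m)$. By Lemma \ref{lem:trace} and dominated convergence, it tends to $\hat Z_N(F)$ as $m\to\infty$.

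It remains to show that the limits $u_+:=\lim_mT_\ext^mu_0$ and $u_-:=\lim_m(T_\ext^*)^mu_0$ exist. On $\{\xi_0=\emptyset\}$ we have $T_\ext u_0=u_0$. Hence $T_\ext^{m+1}u_0-T_\ext^mu_0=T[W]u_0$ with
\[
W=w_0\cdots w_m\,\one\{\xi_m\ne\emptyset,\ \xi_{m+1}=\emptyset,\ q_{m+1}=0\}.
\]
Where $W\neq0$, some span ends at $m$, and $-E_t(x)$ is the smeared charge between $x$ and $m+1$. If that span has length at least $m/2$, then $|W|\le p_0^{-m-1}e^{-c_1m^2/4}$. Otherwise one path stays in $\{x>m/2\}$. Then $E_t\le-1$ on $[0,m/2-1]$, and $|W|\le p_0^{-m-1}e^{-\beta(m/2-1)/2}$. Both bounds are summable because $1/p_0<e^{\beta/4}$. The argument for $u_-$ is the mirror image.
\end{proof}

\subsection{Quasi-compactness}
Fix $n$, and let $\Sh$ be the event that no record belongs to both $\xi_0$ and $\xi_n$. Off $\Sh$, some record with $|I_i|\ge n$ is alive in all $n$ cells. So \eqref{weight} gives
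\begin{equation}\label{long}
|w_0\cdots w_{n-1}|\,\one_{\Sh^c}\le\varepsilon_n:=C^ne^{-c_1n^2},
\end{equation}
where $C=p_0^{-1}e^{\|f\|_\infty}$. On $\Sh$, the law of $(\xi_0,\xi_n)$ is at most $c_*^{-2}$ times the product of its marginals. Indeed, for the contribution of one record the density is at most the reciprocal of $\P(\ms r_i\notin\xi_0)\P(\ms r_i\notin\xi_n)$, and these factors multiply to $c_*^{-2}$.

\begin{lemma}[Approximation of weights]\label{lem:approx}
We have $\|T[W\one_\Sh]\|\le C\,\|\sup_{q_0}|W|\|_{L^4(\P)}$. Consequently, let $w^{(j)}$ be cell weights that, like $w$, are bounded by $C\prod_{\mathrm{alive}}e^{-c_1|I_i|}$ with a common $C$. Suppose that $\sup_q|w^{(j)}-w|\to0$ in probability. Then the corresponding operators satisfy
\[
\limsup_{j\to\infty}\|(T^{(j)})^n-T^n\|\le2\varepsilon_n,\qquad\limsup_{j\to\infty}\lambda^{(j)}\le\lambda,
\]
where $\lambda^{(j)}$ and $\lambda$ are their spectral radii.
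\end{lemma}

\begin{proof}
For $u,u'\in X$, let $G$ and $G'$ be their $\ell^2$ norms in the variable $q$. Given the records, $q_n-q_0$ is constant. So the Cauchy--Schwarz inequality in $q$ and H\"older's inequality give
\[
|(u,T[W\one_\Sh]u')|\le\big\|\sup_{q_0}|W|\big\|_{L^4}\ \E\big[\one_\Sh\,G(\xi_0,\Phi_0)^{4/3}G'(\xi_n,\Phi_n)^{4/3}\big]^{3/4}.
\]
By (G2) and the bound on the law of $(\xi_0,\xi_n)$, the last factor is at most $C\|u\|\|u'\|$. The second claim follows from the first, bounded convergence and \eqref{long}. The third follows from $\limsup_j\lambda^{(j)}\le(\|T^n\|+2\varepsilon_n)^{1/n}$ by letting $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}(ii) and (iii)]
Part (iii) is contained in Lemma \ref{lem:approx}. For Poisson-almost everywhere convergence, note that the points of finitely many records have a law that is absolutely continuous with respect to the Poisson process. For the Dirichlet boundary condition, Lemma \ref{lem:glue} gives $Z_N\ge Z_1^N$. With part (i), this shows that $\lambda(f)>0$.

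Write $T=T_f$ and fix $n$. Let $T_{(M)}$ be the operator in which $\phi(\rho\one_{C_j})$ is replaced by its first $M$ modes. By Lemma \ref{lem:approx} we can choose $M$ with $\|T^n-T_{(M)}^n\|\le3\varepsilon_n$. Let $E_M$ be the projection that averages over the modes $\alpha>M$. These modes do not enter the weight, so $T_{(M)}$ is a tensor product whose second factor is their transition operator. By (G1),
\[
\|T_{(M)}^n(1-E_M)\|\le e^{-2\pi n}\|T_{(M)}^n\|\le e^{-2\pi n}\|T^n\|+3\varepsilon_n .
\]

Let $W$ be the product of the $n$ truncated weights. By \eqref{long}, $T_{(M)}^nE_M$ is within $\varepsilon_n$ of $T[W\one_\Sh]E_M$. We claim that the latter is compact. Restrict $W$ to $|q_0|,|q_n|\le K$. We then get an integral operator whose kernel is bounded by a constant times the Mehler kernel of $M$ modes, so it is Hilbert--Schmidt. For fixed records, $q_n-q_0$ is constant and $E_t-q_0$ is bounded in the cell $0$. Hence the discarded part of $W$ tends to $0$ as $K\to\infty$, uniformly in $q_0$. Lemma \ref{lem:approx} now proves the claim.

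Thus $T^n$ is within $e^{-2\pi n}\|T^n\|+7\varepsilon_n$ of a compact operator. Take $n$-th roots and use $\varepsilon_n^{1/n}\to0$.
\end{proof}

By (ii), the spectrum of $T_f$ on the circle of radius $\lambda(f)$ consists of finitely many eigenvalues of finite algebraic multiplicity. The rest of the spectrum lies in a strictly smaller disc \cite{Nus70}. We call the spectral projection for this circle the \emph{dominant projection}.

\section{Defects and the sign problem}\label{sec:defects}

In this section we prove Proposition \ref{prop:attained}. Write $T_i:=T_{f_i}$ and $\lambda_i:=\lambda(f_i)$, and let $\Pi_i$ be the dominant projection of $T_i$. Let $\mc E_i$ and $\mc E_i^*$ be the ranges of $\Pi_i$ and $\Pi_i^*$. Put $\mc E_0^*:=\mathbb Cu_-$, $\mc E_{p+1}:=\mathbb Cu_+$ and $T_0:=T_{p+1}:=T_\ext$. In this section the index $0$ refers to the exterior. Note that $T_\ext^*u_-=u_-$ and $T_\ext u_+=u_+$.

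\subsection{Defects detect the dominant eigenvectors}
Let $m$ be a large integer, fixed below. Put $a_i:=N_i$ for $0\le i<p$, and $a_p:=N-m$. The $i$-th \emph{window} consists of the cells $a_i-m,\dots,a_i+2m-1$. Its left third carries the weights of $T_i$, its middle third consists of bulk cells, and its right third carries the weights of $T_{i+1}$.

\begin{definition}[Defects]
A \emph{defect} in the window at $a=a_i$ is a function
\[
\Psi=\exp\Big(\ii\vartheta q_a+\ii\sum_{l}\sum_b\psi_l(b(t_l))+\ii\phi(h)\Big).
\]
Here $\vartheta\in\R$, the sum over $l$ is finite, $t_l\in(0,\beta]$, and the $\psi_l$ are real continuous functions with compact support in $(a-m,a+2m)\times D$. The \emph{source} $h$ is a finite real linear combination of measures $\one_{[t',t'']}(t)\,\delta_x\otimes\varphi_n(y)\,\dd y$ with $x\in[a,a+m]$.
\end{definition}

Given a defect $\Psi_i$ in the $i$-th window, let $J_i:=T[\Psi_i\prod_jw_j]$, with the product over the cells of the window. This operator does not depend on where the window is located.

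\begin{lemma}[Defects connect dominant vectors]\label{lem:connect}
If $m$ is large enough, then for every $0\le i\le p$ and all nonzero $u\in\mc E_i^*$ and $u'\in\mc E_{i+1}$ there is a defect with $(u,J_iu')\ne0$.
\end{lemma}

\begin{proof}
Let $\mc R_R$ be the set of states $(\xi,q,\Phi)$ with $|q|\le R$ for which, given $\xi_0=\xi$, there is positive probability that $\ms C_R$ occurs with at most $R$ points in the cells $-R,\dots,R-1$. These sets increase to the set of all states with realizable $\xi$. The elements of the spaces $\mc E_i^*$ and $\mc E_{i+1}$ are supported on realizable states, since they lie in the range of $T_i^*$ or $T_{i+1}$. The spaces are finite-dimensional. So we can fix $R>L$ such that no nonzero element of any of them vanishes almost everywhere on $\mc R_R$. Take $m\ge6R$, and shift the window so that $a=0$.

Suppose that $(u,J_iu')=0$ for all defects. The defects form a group under multiplication. By the monotone class theorem,
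\begin{equation}\label{vanish}
\E\big[\Theta\ \overline{u(Y_{-m})}\,w_{-m}\cdots w_{2m-1}\,u'(Y_{2m})\big]=0
\end{equation}
for every bounded $\Theta$ that is measurable with respect to the $\sigma$-algebra they generate. Up to null sets, this $\sigma$-algebra contains $q_0$, the field $\phi$ on $[0,m]$, and the unlabelled positions in the window at all times.

Let $G$ be the event that all records alive in the cells $0,\dots,m-1$ have spans of length at most $2R$. On the event that the weights are nonzero, the unlabelled positions determine whether $G$ occurs, and on $G$ they determine those records. Indeed, paths are continuous and do not collide, so each can be followed while it stays in the window. Follow each path that visits a cell within distance $L$ of $\{0,\dots,m-1\}$. Then follow all paths that start or end in one of its two end cells. If one of these paths leaves $[-2R,m+2R)\times D$, then $G$ fails. Otherwise we have seen them entirely, and we know the records.

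So \eqref{vanish} holds when $\Theta$ is $\one_G$ times any bounded function of $q_0$, of $\xi_0,\dots,\xi_m$, and of the field on $[0,m]$. Put $\tilde u:=(T_i^*)^mu$ and $\tilde u':=T_{i+1}^mu'$. These are nonzero elements of $\mc E_i^*$ and $\mc E_{i+1}$. By the Markov property,
\begin{equation}\label{vanish2}
\overline{\tilde u(Y_0)}\,w_0\cdots w_{m-1}\,\tilde u'(Y_m)=0\qquad\text{almost everywhere on }G.
\end{equation}

We now contradict \eqref{vanish2}. By the choice of $R$, there are $q,q'\in[-R,R]$ and two sets of positive measure, of states $\xi$ and $\xi'$ as in $\mc R_R$, on which $\tilde u(\xi,q,\cdot)\not\equiv0$ and $\tilde u'(\xi',q',\cdot)\not\equiv0$. Start from $\xi_0=\xi$. With positive probability the cells $0,\dots,R-1$ are consistent, contain $r\le R$ points, and $\xi_R=\emptyset$. In the same way, $\xi_m=\xi'$ is reached from $\xi_{m-R}=\emptyset$ through consistent cells containing $r'\le R$ points. In the middle cell $\lfloor m/2\rfloor$, place
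\[
q'-q+m-r-r'\ge0
\]
paths that stay in that cell and end where they start. Leave the other cells empty. By the Markov property, the resulting event has positive probability. It is contained in $G$, and on it $q_0=q$ implies $q_m=q'$. Almost surely on it, all weights are nonzero; in particular $\ms v\circ\theta_j<\infty$ because the paths do not collide. Finally, by (G3), both $\tilde u(\xi,q,\Phi_0)$ and $\tilde u'(\xi',q',\Phi_m)$ are nonzero with positive probability. This contradicts \eqref{vanish2}.
\end{proof}

\subsection{Shrinking the defects}
Let $n_i$ be the number of cells between the windows $i-1$ and $i$. Any vector $\mathbf n=(n_1,\dots,n_p)$ of positive integers defines a system, with $N=\sum_in_i+(3p+1)m$.

\begin{lemma}[Analytic family]\label{lem:family}
Let $f_1,\dots,f_p$ be regular, and fix defects $\Psi_0,\dots,\Psi_p$. There are vectors $u_\pm(s)$ and operators $J_i(s)$, uniformly bounded for $s\in(0,1]$ and equal to $u_\pm$ and $J_i$ at $s=1$, such that
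\[
\mc Z_{\mathbf n}(s):=\big(u_-(s),\,J_0(s)\,T_1^{n_1}J_1(s)\cdots T_p^{n_p}J_p(s)\,u_+(s)\big)
\]
has the following properties, with constants independent of $\mathbf n$.
\begin{enumerate}
\item[(i)] $\mc Z_{\mathbf n}$ is continuous on $(0,1]$. It extends analytically to the strip $0<\operatorname{Re}s<1$, and $|\mc Z_{\mathbf n}(s)|\le C^N$ on each compact subset of the strip.
\item[(ii)] For $0<s<1/2$, we have $|\mc Z_{\mathbf n}(s)|\le e^{CsN}\hat Z_N(F)^{1-2s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the sum of the sources. Integrating over the field gives
\[
\E\big[e^{\ii\phi(\rho+h)}\big]=e^{-\|\rho\|^2/2}\,e^{-\|h\|^2/2}\exp\Big(-\int_0^\beta\sum_bV_t(b(t))\,\dd t\Big),\qquad V_t:=g_1*\delta_o^\sigma*h_t .
\]
The potential $V_t$ is piecewise constant in $t$. Both $\|V\|_\infty$ and $\|h\|$ are bounded uniformly in $\mathbf n$. As in the proof of Proposition \ref{prop:transfer}(i), a product of operators with defects is thus $c_*\zeta^N$ times a path integral with these additional factors.

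\emph{Cases (MB) and (BE).} Replace $h$ by $sh$ and change nothing else. Then $\mc Z_{\mathbf n}$ is entire. Since $\Q_N\ge0$, we have $|\mc Z_{\mathbf n}(s)|\le e^{C|s|N+C|s|^2}\hat Z_N(F)$. Both claims follow because $\hat Z_N(F)\le C^N$.

\emph{Case (FD).} We squeeze the defects into the time interval $[0,s\beta]$. Replace each $t_l$ by $st_l$, and replace $h_t$ by $h_{t/s}\one\{t\le s\beta\}$. For the confined boundary condition, add to each exterior weight the requirement that no path is in that cell at time $s\beta$. This is redundant when $s=1$, and it preserves the bounds used to construct $u_\pm$. Continuity on $(0,1]$ follows by dominated convergence in the path integral.

Let $0=\tau_0<\dots<\tau_r=\beta$ include all the times $t_l$ and all jump times of $h$. For $s<1$, the Feynman--Kac formula gives
\begin{gather*}
\mc Z_{\mathbf n}(s)=c_*\zeta^Ne^{-s\|h\|^2/2}\,\Tr\big[\ms S\,e^F\chi K(s)\chi\,e^{-(1-s)\beta H_N}\big],\\
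K(s):=O_0\,e^{-s(\tau_1-\tau_0)H^{(1)}}O_1\cdots e^{-s(\tau_r-\tau_{r-1})H^{(r)}}O_r .
\end{gather*}
The $O_l$ are multiplications by symmetric functions of modulus one. Each $H^{(l)}$ is $H_N$ plus a bounded one-body potential, so $H^{(l)}\ge-CN$. All these operators commute with $\ms S$. The formula is analytic in the strip, and Lemma \ref{lem:trace} gives the bound in (i).

For (ii), regularity implies that $F$ is a Lipschitz function on $S^N$ with $|\nabla F|^2\le CN$. For $\psi$ in the form domain,
\[
\operatorname{Re}\big(e^{F/2}\psi,H^{(l)}e^{-F/2}\psi\big)=(\psi,H^{(l)}\psi)-\tfrac18\big\||\nabla F|\psi\big\|^2\ge-CN\|\psi\|^2 .
\]
Hence $\|e^{F/2}e^{-tH^{(l)}}e^{-F/2}\|\le e^{CtN}$, and so $\|e^{F/2}K(s)e^{-F/2}\|\le e^{CsN}$. The trace above is the trace of this operator times the \emph{positive} operator $\ms S\chi e^{F/2}e^{-(1-s)\beta H_N}e^{F/2}\chi$. Its modulus is therefore at most $e^{CsN}z((1-s)\beta)$, where
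\[
z(t):=\Tr[\ms S\chi e^Fe^{-tH_N}].
\]
The function $z$ is the Laplace transform of a positive measure, so it is log-convex. Hence $z((1-s)\beta)\le z(\beta)^{1-2s}z(\beta/2)^{2s}$. Here $z(\beta)=Z_N(F)$, and $z(\beta/2)\le C^N$ by Lemma \ref{lem:trace}. This proves (ii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:attained}}
The upper bound follows from Proposition \ref{prop:transfer}(i). For the lower bound, fix $m$ as in Lemma \ref{lem:connect}. Let $\mc A_i$ be the finite-dimensional space of operators $Q(T_i)\Pi_i$ with $Q$ a polynomial. For a choice of defects and $\mathbf B=(B_1,\dots,B_p)\in\prod_i\mc A_i$, put
\[
\ms c(s;\mathbf B):=\big(u_-(s),\,J_0(s)B_1J_1(s)\cdots B_pJ_p(s)\,u_+(s)\big).
\]

\medskip\noindent\textbf{Step 1: The coefficient is analytic.}
The eigenvalues of $T_i/\lambda_i$ on $\mc E_i$ have modulus one, so its inverse powers grow at most polynomially. Hence there are polynomials $Q_{i,n}$, of degree less than $\dim\mc E_i$ and with coefficients of polynomial growth in $n$, such that $B_{i,n}:=(T_i/\lambda_i)^nQ_{i,n}(T_i)$ satisfies $B_{i,n}\Pi_i=B_i$. By the spectral gap, $\|B_{i,n}-B_i\|\le Ce^{-cn}$.

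Let $\ms c_n(s)$ be $\ms c(s;\mathbf B)$ with each $B_i$ replaced by $B_{i,n}$. Then $|\ms c_n(s)-\ms c(s;\mathbf B)|\le Ce^{-cn}$ uniformly on $(0,1]$. Also, $\ms c_n$ is a linear combination of boundedly many functions $\mc Z_{\mathbf n}$ with $n_i=n+O(1)$, and its coefficients are at most $C^n$. By Lemma \ref{lem:family}(i), $\ms c(\cdot\,;\mathbf B)$ is continuous on $(0,1]$.

Let $I\subset(0,1)$ be a compact interval, and let $\Omega\supset I$ be an open rectangle with closure in the strip. The analytic function $\ms c_{n+1}-\ms c_n$ is at most $C^n$ on $\Omega$ and at most $Ce^{-cn}$ on $I$. Let $\varpi(s)$ be the harmonic measure of $I$ in $\Omega\setminus I$. The two-constants theorem gives
\[
|\ms c_{n+1}(s)-\ms c_n(s)|\le(Ce^{-cn})^{\varpi(s)}\,C^{n(1-\varpi(s))}.
\]
Since $\varpi$ tends to $1$ at $I$, the sequence $\ms c_n$ converges uniformly in a complex neighbourhood of $I$. So $\ms c(\cdot\,;\mathbf B)$ is real-analytic on $(0,1)$.

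\medskip\noindent\textbf{Step 2: The coefficient is nonzero for small $s$.}
Suppose that all $B_i\ne0$. We have $u_\pm\neq0$ because $\hat Z_N(0)>0$. By Lemma \ref{lem:connect}, applied with $u'$ in the range of $B_1$, we can choose $\Psi_0$ so that $(J_0B_1)^*u_-$ is a nonzero element of $\mc E_1^*$. Next choose $\Psi_1$ so that $(J_0B_1J_1B_2)^*u_-\ne0$, and continue in this way. We obtain defects with $\ms c(1;\mathbf B)\ne0$. By Step 1, there are arbitrarily small $s>0$ with $\ms c(s;\mathbf B)\ne0$.

Fix $\varepsilon\in(0,1/2)$. Choose such an $s<\varepsilon$ with $Cs<\varepsilon$, where $C$ is the constant of Lemma \ref{lem:family}(ii) for these defects. The same choice works for all $\mathbf B$ nearby. The product of the unit spheres of the $\mc A_i$ is compact. So there are finitely many choices of defects and $s$, and a constant $c>0$, such that for every $\mathbf B$ one of the choices gives
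\[
|\ms c(s;\mathbf B)|\ge c\prod_i\|B_i\| .
\]

\medskip\noindent\textbf{Step 3: Conclusion.}
Take $B_i=T_i^{n_i}\Pi_i$, so that $\|B_i\|\ge\lambda_i^{n_i}$. Since $n_i/N\to\alpha_i>0$, the spectral gap gives $\mc Z_{\mathbf n}(s)=\ms c(s;\mathbf B)+o(\prod_i\lambda_i^{n_i})$. So for each large $N$, one of the finitely many choices satisfies
\[
\frac c2\prod_i\lambda_i^{n_i}\le|\mc Z_{\mathbf n}(s)|\le e^{\varepsilon N}\hat Z_N(F)^{1-2s},\qquad s<\varepsilon .
\]
Take logarithms, divide by $N$, and let $N\to\infty$ and then $\varepsilon\to0$. \qed

\section{Uniqueness and crystallization}\label{sec:unique}

Since $\ms p$ does not depend on the boundary condition, we use the Dirichlet condition in this section. Fix $f\in\mc L_b$. Write $T_t:=T_{tf}$, $T:=T_0$, $\lambda:=\lambda(0)$ and $\hat Z_n:=\hat Z_n(0)$.

\subsection{Proof of Proposition \ref{prop:diff}}\ 

\medskip\noindent\textbf{Step 1: Reduce the space.}
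Call the vectors $T_{t_1}\cdots T_{t_j}u_+$ \emph{right vectors}, and the vectors $T^*_{t_1}\cdots T^*_{t_j}u_-$ \emph{left vectors}. Let $X_+$ be the closed span of the right vectors, and let $X_0\subseteq X_+$ be the subspace orthogonal to all left vectors. Both spaces are invariant under every $T_t$. From now on, the operators act on $X_+/X_0$. There the right vectors span a dense subspace and the left vectors separate points.

Powers of the induced operators are compressions of the original powers. So the essential spectral radius of $T$ is still at most $e^{-2\pi}\lambda$. The spectral radius is still $\lambda$, by Proposition \ref{prop:attained}. Let $\Pi$ be the dominant projection.

By Lemma \ref{lem:glue}, $Z_n$ is supermultiplicative, so Fekete's lemma gives $\hat Z_n\le C\lambda^n$. For a left vector $u$ and a right vector $u'$, we have $(u,T^nu')=\hat Z_{n+j}\langle e^F\rangle_{n+j}$, where $j$ and $\|F\|_\infty$ are bounded independently of $n$. Thus $(u,T^nu')=O(\lambda^n)$. It follows that $T$ has no Jordan blocks on the range of $\Pi$, that is,
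\[
\lambda^{-n}T^n=\sum_\alpha e^{\ii n\vartheta_\alpha}\Pi_\alpha+O(e^{-cn}),
\]
with finitely many eigenprojections $\Pi_\alpha$ and distinct phases.

In particular, $\lambda^{-n}\hat Z_n$ is a nonzero trigonometric sum, up to an exponentially small error. By a Vandermonde determinant, among any $\operatorname{rank}\Pi$ consecutive large values of $n$ there is one with $\hat Z_n\ge c\lambda^n$. Supermultiplicativity extends this to all $n$. Hence, by Lemma \ref{lem:glue},
\begin{equation}\label{twosided}
c\lambda^n\le\hat Z_n\le C\lambda^n,\qquad\ms{Ent}\big(\mu_{n,\beta}\otimes\mu_{n',\beta}\,\big|\,\mu_{n+n',\beta}\big)\le C .
\end{equation}

\medskip\noindent\textbf{Step 2: Slow tilts.}
In operator norm, $T_t=T+tT'+O(t^2)$. Put $M:=\lambda^{-1}\sum_\alpha e^{-\ii\vartheta_\alpha}\Pi_\alpha T'\Pi_\alpha$, which commutes with $T$. We claim that for each $\tau\in\R$,
\begin{equation}\label{slow}
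\lambda^{-n}\big\|T_{\tau/n}^n-T^ne^{\tau M}\big\|\to0 .
\end{equation}
Since $T/\lambda$ is power bounded, the $O(n^{-2})$ part of $T_{\tau/n}$ is negligible. Expand $\lambda^{-n}(T+\tau T'/n)^n$ in powers of $\tau$. The term of order $j$ is bounded by $C(C|\tau|)^j/j!$. In this term, insert the spectral formula of Step 1 for each power of $T$. Products that involve two different $\Pi_\alpha$ oscillate and average to zero. The remaining products give $\lambda^{-n}T^n(\tau M)^j/j!+o(1)$. This proves \eqref{slow}.

\medskip\noindent\textbf{Step 3: A law of large numbers.}
Let $\bar f_n:=n^{-1}\sum_{j<n}f\circ\theta_j$. By \eqref{twosided} and \eqref{slow}, as $n,n'\to\infty$,
\[
\Big\langle e^{\tau(\bar f_n-\bar f_{n'}\circ\theta_n)}\Big\rangle_{n+n'}=\frac{\big(u_-,T^n_{\tau/n}T^{n'}_{-\tau/n'}u_+\big)}{\hat Z_{n+n'}}\longrightarrow1 .
\]
Taking $\tau=\pm1$ shows that $\bar f_n-\bar f_{n'}\circ\theta_n\to0$ in probability under $\mu_{n+n',\beta}$. The entropy bound in \eqref{twosided} implies the same under $\mu_{n,\beta}\otimes\mu_{n',\beta}$. Under this product measure the two averages are independent, up to boundary terms that tend to $0$. Since $n$ and $n'$ are arbitrary, there is a number $\ms m(f)$ such that $\bar f_n\to\ms m(f)$ in probability under $\mu_{n,\beta}$.

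\medskip\noindent\textbf{Step 4: Conclusion.}
Let $u$ be a left vector and $u'$ a right vector. The quantity $(u,(T^n_{\tau/n}-e^{\tau\ms m(f)}T^n)u')$ is $\hat Z_{n+j}$ times the expectation of a uniformly bounded variable. By Step 3, that variable tends to $0$ in probability. So the quantity is $o(\lambda^n)$. Compare this with \eqref{slow}. On the finite-dimensional range of $\Pi$ the operators $\lambda^nT^{-n}$ are bounded, so $e^{\tau M}\Pi=e^{\tau\ms m(f)}\Pi$. Therefore
\begin{equation}\label{slow2}
\lambda^{-n}\big\|T_{\tau/n}^n-e^{\tau\ms m(f)}T^n\big\|\to0 .
\end{equation}
For large $n$ this gives
\[
\ms p(\tau f/n)\le n^{-1}\log\big(\lambda^{-n}\|T^n_{\tau/n}\|\big)\le n^{-1}\big(\tau\ms m(f)+C\big),
\]
with $C$ independent of $\tau$. Let $n\to\infty$ and then $\tau\to\pm\infty$. The right derivative of the convex function $\ms p(tf)$ at $0$ is at most $\ms m(f)$, and the left derivative is at least $\ms m(f)$. So they agree. \qed

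\subsection{Proof of Theorem \ref{thm:crystal}}
By Theorem \ref{thm:main}, $N^{-1}\sum_{j<N}\langle G\circ\theta_j\rangle_N\to\E_{P_\beta}[G]$ for every $G\in\mc L_b$. For $0\le j\le N-n$,
\[
\big\langle e^{\tau\bar f_n}\circ\theta_j\big\rangle_N=\big(u_-,T^jT^n_{\tau/n}T^{N-n-j}u_+\big)/\hat Z_N .
\]
By \eqref{twosided} and \eqref{slow2}, this tends to $e^{\tau\ms m(f)}$ as $n\to\infty$, uniformly in $j$ and $N$. Hence $\bar f_n\to\ms m(f)$ in $P_\beta$-probability for every $f\in\mc L_b$. So $P_\beta$ is ergodic.

The rest is the argument of \cite{AGL01,AJJ10}. For $0<j<N$ we have $E\ge q_j-1$ on $[j+\sigma,j+1]$ and $E\le q_j+1$ on $[j-1,j-\sigma]$. Therefore $\sum_{j=0}^Nq_j^2\le C(N+U_N)$. The logarithm of the partition function is convex in $\beta$, so Lemmas \ref{lem:trace} and \ref{lem:glue} give
\[
\langle U_N\rangle_N\le\frac{\Tr[\ms SH_Ne^{-\beta H_N}]}{Z_N}\le\frac2\beta\log\frac{\Tr[\ms Se^{-\beta H_N/2}]}{Z_N}\le CN .
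\]

For $x\ge0$, let $\ms D(x)$ be the number of particles in $[0,x)\times D$ at time $0$, minus $x$. Then $\ms D(n)\circ\theta_j=q_{j+n}-q_j$. Truncating $\ms D(n)^2$ and letting $N\to\infty$ gives $\sup_n\E_{P_\beta}[\ms D(n)^2]<\infty$. An $L^2$-bounded cocycle is a coboundary: if $-Q$ is a weak limit point of the Ces\`aro means of $\ms D(n)$, then $\ms D(1)=Q\circ\theta_1-Q$. So for $j=\lfloor x\rfloor$,
\[
\ms D(x)=Q\circ\theta_j-Q+\ms D(x-j)\circ\theta_j .
\]
By the ergodic theorem, $\Theta:=\lim_{R\to\infty}R^{-1}\int_0^R\ms D(x)\,\dd x$ exists $P_\beta$-almost surely. It depends only on the positions. For real $a>0$,
\[
\Theta\circ\theta_a=\Theta-\ms D(a)\equiv\Theta+a\pmod1 .
\]
Thus $\Theta$ modulo $1$ is $\theta_1$-invariant, and so it is $P_\beta$-almost surely constant. Under $P_\beta\circ\theta_a^{-1}$ it equals this constant plus $a$. The two laws are therefore singular for $a\notin\Z$. \qed

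\section{Removal of the smearing}\label{sec:smear}

\begin{proof}[Proof of Theorem \ref{thm:smear}]
We use the confined boundary condition, and superscripts for the value of $\eta$. Fix $f\in\mc L_b$. With the same $\sigma$ and $L$, the constructions for $\eta=0$ and $\eta=\sigma$ use the same space $X$ and the same $\zeta$. Their bulk weights differ by the factor $e^{-\ms v^\sigma\circ\theta_j}$.

Let $\ms v_M(\omega)$ be the minimum of $M$ and the value of $\ms v^\sigma$ on the paths starting in $[-M,M]\times D$. Then $\ms v_M\in\mc L_b$ and $\ms v_M\uparrow\ms v^\sigma$. Its range may exceed $L$, but it depends only on paths that visit $C_{-1}\cup C_0\cup C_1$. So $f-\ms v_M$ can be inserted in \eqref{weight}, and Proposition \ref{prop:transfer}(i) remains valid. We obtain
\[
\log\lambda^0(f)\le\ms p^\sigma(f-\ms v_M)+\log\lambda^\sigma(0)\le\log\lambda^\sigma(f-\ms v_M).
\]
The first inequality follows from Proposition \ref{prop:attained} and a pointwise comparison of the path integrals, using \eqref{energy} and $\Q_N\ge0$. The second follows from Proposition \ref{prop:transfer}(i). By Lemma \ref{lem:approx}, the $\limsup$ of the right side as $M\to\infty$ is at most the left side. Put $c:=\log(\lambda^0(0)/\lambda^\sigma(0))$. By Varadhan's lemma,
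\[
\ms p^0(f)+c=\lim_{M\to\infty}\ms p^\sigma(f-\ms v_M)=\lim_{M\to\infty}\max_{P\in\mc P}\big\{\E_P[f-\ms v_M]-\mc I^\sigma(P)\big\}.
\]
The functions in braces have compact superlevel sets and decrease in $M$. So the limit can be taken inside the maximum. Thus $\ms p^0$ is the Legendre transform of $P\mapsto\mc I^\sigma(P)+\E_P[\ms v^\sigma]+c$. This function is convex and has compact sublevel sets. By the Fenchel--Moreau theorem it equals $\mc I^0$.
\end{proof}

\appendix

\section{Two bounds on partition functions}

In this appendix, $H_N$ and $Z_N$ are built from the energy $U_N$ of \eqref{energy}.

\begin{lemma}[Trace bound]\label{lem:trace}
For each $t>0$ there is $C$ such that $\Tr[\ms Se^{-tH_N}]\le C^N$, for all statistics and boundary conditions. The same bound holds for the path integral with $|\Q_N|$ in place of $\Q_N$.
\end{lemma}

\begin{proof}
For $x<0$, the field $E(x)$ is at least the number of particles with $x_i<x-\sigma$. The analogous bound holds for $-E(x)$ when $x>N$. Hence $U_N\ge\sum_iV(x_i)$ with $V(x):=\frac12(\operatorname{dist}(x,[0,N])-1)_+$.

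Let $\ms h:=-\frac12\Delta+V$ on $L^2(S)$. By the Golden--Thompson inequality, $\Tr e^{-t\ms h}\le C\int_Se^{-tV}\le CN$. By the Feynman--Kac formula, all the quantities in the lemma are bounded by the partition function of $N$ non-interacting bosons with Hamiltonian $\ms h$. That is at most
\[
2^N\det\big(1-\tfrac12e^{-t\ms h}\big)^{-1}\le2^N\exp\big(\Tr e^{-t\ms h}\big).\qedhere
\]
\end{proof}

The next lemma uses the classical fact that neutral symmetric systems do not interact on average; compare \cite{LN75}. We write $\mu_{n,\beta}\otimes\mu_{n',\beta}$ for the law of the union of two independent configurations, the second translated by $n$ to the right. We write $\ms{Ent}$ for relative entropy.

\begin{lemma}[Gluing]\label{lem:glue}
For the Dirichlet boundary condition,
\[
0\le\ms{Ent}\big(\mu_{n,\beta}\otimes\mu_{n',\beta}\,\big|\,\mu_{n+n',\beta}\big)\le\log\frac{Z_{n+n'}}{Z_nZ_{n'}} .
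\]
\end{lemma}

\begin{proof}
Let $\nu$ and $\nu'$ be the total charge distributions of the two systems, including the backgrounds, with particles smeared at radius $\eta$. They are neutral. By the position of the walls, they are supported in $\{x\le n\}$ and $\{x\ge n\}$. The energy of the union is the sum of the two energies plus the cross term $\iint g\,\dd\nu\,\dd\nu'$.

Under the product law, $\nu$ and $\nu'$ are independent, and their means are invariant under translations in $y$. So the cross term is integrable and its $g_1$ part has mean zero. The other part is $-\frac12\iint(x'-x)\,\dd\nu\,\dd\nu'$, which vanishes by neutrality.

In the cases (MB) and (BE), the logarithm of the density of the product law is $\log(Z_{n+n'}/Z_nZ_{n'})$ plus the time integral of the cross term. This proves the lemma with equality.

In the case (FD), take the antisymmetrized product of the two Gibbs states, which live on disjoint regions. Its von Neumann entropy is the sum of the two entropies. By the above, its energy is the sum of the two energies. So its quantum relative entropy with respect to the Gibbs state of $n+n'$ particles is $\log(Z_{n+n'}/Z_nZ_{n'})$. Relative entropy does not increase when the positions are measured \cite{Lin75}.
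\end{proof}

\section{Notation guide}

\begin{center}
\begin{tabular}{r|l|l}
Symbol & Meaning & Defined in\\ \hline
$\ms S$, $\chi$ & statistics and boundary condition & Section 2.2\\
$\Q_N$, $Z_N(F)$ & signed path measure, tilted partition function & Section 2.3\\
$\ms p$, $\mc I$, $P_\beta$ & pressure, rate function, its zero & Theorem \ref{thm:main}\\
$F$ & piecewise constant tilt & \eqref{tilt}\\
$\hat Z_N$, $\lambda(f)$, $u_\pm$ & rescaled partition function, spectral radius, end vectors & Prop. \ref{prop:transfer}\\
$U_N$, $E$, $\phi$ & energy, axial electric field, Gaussian field & Section 4.1\\
$\ms r_j$, $I_j$ & record of a cell and its span & Section 4.2\\
$Y_j=(\xi_j,q_j,\Phi_j)$ & state at the cross-section $x=j$ & Section 4.3\\
$w_j$, $T[W]$ & cell weight, operator with weight $W$ & Section 4.3\\
$\Psi_i$, $J_i$ & defect and its operator & Section 5.1
\end{tabular}
\end{center}

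\end{document}
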